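\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\bA}{\mathbf A}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\spi}{\boldsymbol\sigma\cdot\boldsymbol\pi}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{THE EXACT PAIR CREATION EXPONENT AT THE FOCUS OF AN X-RAY FREE ELECTRON LASER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Predictions for the boiling of the vacuum at an X-ray free electron laser rest on uniform-field approximations or on formal saddle point methods. We determine the semiclassical exponent of the pair yield rigorously, from the Dirac equation, in fields that depend on all four coordinates. For every localized pulse that is analytic in time, we prove an upper bound in terms of a real minimization problem for curves in imaginary time. For time-symmetric pulses, a classical criterion implies a matching lower bound, and the exponent then equals the worldline instanton action. We verify the criterion for e-dipole pulses at small but fixed adiabaticity parameter, and for sufficiently wide colliding beams at any adiabaticity parameter.
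\end{abstract}

\section{Introduction}

X-ray free electron lasers (FELs) are now running at several laboratories. While they were still being planned, Ringwald surveyed what they might contribute to fundamental physics~\cite{R1}. For the spontaneous creation of $e^+e^-$ pairs, he found that the peak field $\mathcal E$ must reach about a tenth of $\mathcal E_c=m_e^2c^3/(e\hbar)$, which calls for a spot as small as the wavelength~\cite{R1,R2}.

That estimate treats the focus as a uniform oscillating electric field. In such a spot, however, the field varies as quickly in space as in time, and a magnetic field accompanies it. Once the frequency matters in the tunneling exponent, so does the shape of the focus. The best present answer is the worldline instanton, a saddle point of a formal path integral. To my knowledge, it has not been proved to give the true exponent for any pulse localized in both space and time. Other configurations might dominate, or the contributions near the saddle point might cancel.

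In this contribution, I shall exclude both possibilities under a criterion that involves only classical curves. I shall then verify this criterion for two families of focused laser pulses. The upper bound is more general: it needs no symmetry and no knowledge of any instanton.

\section{Focused X-Ray Pulses}

Let us first specify the fields and the limit to be studied. We set $c=1$ and measure lengths in units of $m_e/(e\mathcal E)$ and the vector potential in units of $m_e/e$. The Dirac equation in the temporal gauge becomes
\begin{equation}
ih\partial_t\psi=H_t\psi,\qquad
H_t=\begin{pmatrix}\spi&1\\1&-\spi\end{pmatrix},\qquad
h=\frac{\mathcal E}{\mathcal E_c},
\end{equation}
with $\boldsymbol\pi=\mathbf p-\bA(t,\bx)$ and $\mathbf p=-ih\nabla$. In these units the laser frequency is the adiabaticity parameter $\eta$ of Ref.~\cite{R1}. We let $h\to0$ at fixed $\bA$. This is the regime of subcritical fields and soft photons at fixed $\eta$.

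Throughout, $\bA$ is real for real $t$, smooth, and zero for $\bx$ outside a ball. It is holomorphic in a strip $|\Im t|<T_1$, where it and its derivatives are bounded by constants times $(1+|t|^2)^{-1}$. The mean number of pairs is the squared Hilbert--Schmidt norm
\begin{equation}
N=\|(1-P_{\rm out})P_{\rm in}\|_{\HS}^2 ,
\end{equation}
where $P_{\rm in}$ and $P_{\rm out}$ project onto the solutions that have negative energy in the remote past and future, respectively.

Our examples are superpositions of light waves that arrive at the focus in phase:
\begin{equation}\label{pulse}
\bA=\zeta(\bx)\int d^3k'\,\rho(\bk')\,\mathbf e(\bk)\,\frac{\sin\omega t}{\omega}\cos\bk\cdot\bx ,
\qquad \bk=(\kappa k_x',\kappa k_y',\nu k_z').
\end{equation}
Here $\omega=|\bk|$ and $\mathbf e=\hat{\mathbf z}-k_z\bk/\omega^2$. The density $\rho\ge0$ is smooth, compactly supported and even in each component. We normalize it so that $\langle f\rangle=\int\rho\,e_zf$ is an average, and put $\eta^2=\langle\omega^2\rangle$. The smooth cutoff $0\le\zeta\le1$ equals one at least for $|\bx|\le1/\nu$. It represents the sources and absorbers of the light, and inside it the field solves the vacuum Maxwell equations exactly. We consider two families.
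\begin{itemize}
\item[(a)] \emph{Dipole pulses:} $\kappa=\nu$, and $\rho$ is isotropic and vanishes near the origin. These are e-dipole pulses, which give the largest field for a given power~\cite{Bassett,Gon}. Here $\eta\propto\nu$.
\item[(b)] \emph{Colliding beams:} $\kappa=1$, and $\rho$ vanishes near the $k_z'$ axis. The waist along the polarization is of order $1/\nu$, and $\eta$ is arbitrary. Concentrating $\rho$ near $(\pm\eta,0,0)$ gives the standing wave of Ref.~\cite{R1}, with finite width and duration.
\end{itemize}

\section{Boiling the Vacuum at a Laser Focus}

For a uniform oscillating field, the exponent has been known since the work of Br\'ezin and Itzykson and of Popov~\cite{BIP}:
\begin{equation}\label{BIP}
-h\ln N\simeq4\int_0^1du\,\sqrt{\frac{1-u^2}{1+\eta^2u^2}} .
\end{equation}
Focused pulses were later treated by integrating the constant-field rate~\cite{Bul,Gon}, which omits all dependence of the exponent on $\eta$. Worldline instantons~\cite{AAM} restore it. They were computed numerically for e-dipole pulses by Schneider, Torgrimsson and Sch\"utzhold~\cite{STS} and by Degli Esposti and Torgrimsson~\cite{DT}. Colliding plane pulses were studied with a formal WKB expansion and numerically~\cite{KAOS}. These are the works closest to ours, and the prediction that we prove is theirs.

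On the rigorous side, exact exponents are known for systems reducible to a few levels, whereas for general gapped Hamiltonians one usually has only upper bounds~\cite{adiab,JP}. Pair creation by bound states that cross the gap~\cite{PD} belongs to a different regime.

To state our results, fix $T<T_1$ and consider the slab of points $X=(\tau,\bx)$ with $0\le\tau\le T$. An \emph{arc} is an oriented rectifiable curve $\Gamma$ in the slab with both ends on the bottom, $\tau=0$. Its length is $|\Gamma|$. For real $t$ define
\begin{equation}
\bQ_t(\tau,\bx)=\Im\bA(t+i\tau,\bx),\qquad
\Phi_t(\Gamma)=\int_\Gamma\bQ_t\cdot d\bx,\qquad
S_t(\Gamma)=|\Gamma|-\Phi_t(\Gamma),
\end{equation}
\begin{equation}
s(t)=\inf\{S_t(\Gamma):\ \Gamma\text{ touches the top, }\tau=T\}.
\end{equation}
A vertical arc shows that $s(t)\le2T$. The slab is \emph{subcritical} if, for some $\theta<1$, one has $\Phi_t(\Gamma)\le\theta|\Gamma|$ for all arcs and all $t$. Then $s(t)\ge2(1-\theta)T$. Thin slabs are always subcritical, because $\bQ_t$ vanishes on the bottom. From now on $c$, $C$ and $n$ denote positive constants.

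\begin{theorem}\label{T1}
For every subcritical slab and all small $h$,
\[
N\le Ch^{-n}\exp\Big[-\frac2h\inf_t s(t)\Big].
\]
\end{theorem}

\begin{theorem}\label{T2}
Let the slab be subcritical and let $\bA$ be odd in $t$. Assume:
\begin{itemize}
\item[(i)] $s(0)$ is attained by exactly one arc $\Gamma_*$, and $\Gamma_*$ solves the Euler--Lagrange equation of $S_0$ everywhere, including at the top;
\item[(ii)] $s(t)\ge s(0)+c\min(t^2,1)$;
\item[(iii)] $\bA$ is also analytic in $\bx$ near the two ends of $\Gamma_*$.
\end{itemize}
Then $\lim_{h\to0}h\ln N=-2s(0)$.
\end{theorem}

The equation in (i) is the Euclidean Lorentz force equation. Thus $\Gamma_*$ and its mirror image form a closed instanton of action $2s(0)$.

For the pulses (\ref{pulse}), put
\[
q(\tau)=\Big\langle\frac{\sinh\omega\tau}{\omega}\Big\rangle,\qquad q(T_0)=1,\qquad
z_0(\tau)=\int_\tau^{T_0}\frac{q\,d\tau'}{\sqrt{1-q^2}} .
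\]

\begin{theorem}\label{T3}
In each of the families (a) and (b) there is a $\nu_0>0$, depending only on $\rho$, with the following property. For every fixed $\nu<\nu_0$, the hypotheses of Theorem~\ref{T2} hold for a suitable $T$, and $\Gamma_*$ is the symmetric orbit in the $(\tau,z)$ plane. The exact exponent $2S_0(\Gamma_*)$ has the expansion
\begin{equation}\label{expo}
-\lim_{h\to0}h\ln N=4\int_0^{T_0}d\tau\Big[\sqrt{1-q^2}+\frac{z_0^3}{6}\,\langle k_z^2\cosh\omega\tau\rangle\Big]+O(\nu^4).
\end{equation}
For dipole pulses this is $\pi[1-\eta^2/10+O(\eta^4)]$.
\end{theorem}

For a narrow spectrum, the first term of Eq.~(\ref{expo}) reduces to Eq.~(\ref{BIP}). The second term is the effect of focusing.

\subsection{Upper Bound}

We construct a moving Dirac sea that the true evolution follows with an exponentially small defect. This is the idea of superadiabatic bases~\cite{Berry,adiab}. Here the sea is defined by a boundary value problem in imaginary time, as was done for Hadamard states by G\'erard and Wrochna~\cite{GW}, and the defect is estimated with weights of Agmon type~\cite{Agmon}.

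Eliminating $\psi_2=(ih\partial_t-\spi)\psi_1$ from $\psi=(\psi_1,\psi_2)$ gives
\[
-h^2\partial_t^2\psi_1=K(t)\psi_1,\qquad K=1+\boldsymbol\pi^2+hV,\qquad V=\boldsymbol\sigma\cdot(i\mathbf E-\mathbf B).
\]
On the slab we use $L_t=-h^2\partial_\tau^2+K(t+i\tau)$. Without a field, $K_0=1+\mathbf p^2=E_p^2$. Transposes refer to $(g,f)=\int g^{\mathsf T}f\,d^3x$, and a tilde marks objects that belong to $L_t^{\mathsf T}$. The sign $\lesssim$ means an inequality up to a factor $Ch^{-n}$. All estimates are uniform in $t$, and remain so when the height of the slab is lowered within $[T/2,T]$.

\paragraph{Weights.}
Let $\mu=1-(\sup\|V\|+2)h$, which exceeds $\theta$ for small $h$. Let $d_1(X)$ be the infimum of $\mu|\Gamma|-\Phi_t(\Gamma)$ over curves from the bottom to $X$. Define $d_2(X)$ likewise with curves from $X$ to the bottom. Appending straight segments and using subcriticality, we see that these functions are Lipschitz and
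\begin{equation}\label{dist}
-\theta\tau\le d_i\le\tau,\qquad |\nabla d_1+\bQ_t|\le\mu,\qquad|\nabla d_2-\bQ_t|\le\mu .
\end{equation}
The gradient is four-dimensional, and $\bQ_t$ has no $\tau$ component. Every arc satisfies $\mu|\Gamma|-\Phi_t\ge\frac{\mu-\theta}{1-\theta}S_t$. Hence
\begin{equation}\label{top}
d_1+d_2\ge s(t)-O(h)\quad\text{on the top}.
\end{equation}

Put $d=d_2+h\ln(1+|\bx|^2)$, with the logarithm truncated at first. Conjugation by $e^{d/h}$ turns $-ih\nabla-\bA$ into $\Pi+i(\nabla d-\bQ_t)$, where $\Pi=-ih\nabla-\Re\bA$. Since $|\nabla d-\bQ_t|\le\mu+h$, we have for $Y\in H_0^1$
\begin{equation}\label{coer}
\Re\int Y^\dagger e^{d/h}L_te^{-d/h}Y\ \ge\ \|\Pi Y\|^2+h\|Y\|^2 .
\end{equation}
By the Lax--Milgram theorem, the problem
\[
L_t\Psi=0,\qquad\Psi(0)=f,\qquad\Psi(T)=0
\]
has a unique solution. Write $\Psi=\mathcal Pf+\Psi^1$, where $\mathcal P(\tau)=\sinh[E_p(T-\tau)/h]/\sinh[E_pT/h]$ solves the free problem and has norm at most $e^{-\tau/h}$. Then $L_t\Psi^1=-(K-K_0)\mathcal Pf$, and $K-K_0$ is a first-order operator with compactly supported coefficients. As $d_2\le\tau$, Eq.~(\ref{coer}) gives
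\begin{equation}\label{agmon}
\|(1+|\bx|^2)e^{d_2/h}\Psi^1\|_{H^1}\lesssim\frac{\|f\|}{1+t^2}.
\end{equation}
The same holds for the transposed problem, with $d_1$ in place of $d_2$.

\paragraph{The defect.}
Define $\Lambda f=-h\partial_\tau\Psi(0)$ and $\Theta f=h\partial_\tau\Psi(T)$. Their free values are $\Lambda^0=E_p\coth(E_pT/h)$ and $\Theta^0=-E_p/\sinh(E_pT/h)$. Green's identity gives $\tilde\Lambda=\Lambda^{\mathsf T}$. We claim that
\begin{equation}\label{ricc}
ih\partial_t\Lambda+K(t)-\Lambda^2=h\partial_T\Lambda=-\tilde\Theta^{\mathsf T}\Theta .
\end{equation}
Indeed, $K$ depends only on $t+i\tau$, so both $(i\partial_t-\partial_\tau)\Psi$ and $\partial_T\Psi$ solve the homogeneous equation. Both equal $-\partial_\tau\Psi$ on the top. Their difference is therefore the solution with bottom value $\Lambda f/h$. Applying $-h\partial_\tau$ to it at $\tau=0$ gives the first equality. Green's identity for $\tilde\Psi$ and $\partial_T\Psi$ gives the second.

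Let $Z=\Lambda^0-E_p$ and $\Lambda^\sharp=\Lambda-Z$. Subtracting the free version of Eq.~(\ref{ricc}), we find
\begin{equation}\label{defect}
R_t:=ih\partial_t\Lambda^\sharp+K-(\Lambda^\sharp)^2=h\partial_T(\Lambda-\Lambda^0)+\{\Lambda-\Lambda^0,Z\}.
\end{equation}

To bound the first term, apply elliptic boundary regularity on half-balls of radius $h$ at the top. On this scale the coefficients are uniformly smooth and the weight varies by a bounded factor. Equation~(\ref{agmon}) then gives the pointwise bound
\[
e^{d_2(T,\bx)/h}\,|(\Theta-\Theta^0)f(\bx)|\lesssim\frac{\|f\|}{(1+t^2)(1+|\bx|^2)} .
\]
Thus $e^{d_2/h}(\Theta-\Theta^0)$ has Hilbert--Schmidt norm $\lesssim(1+t^2)^{-1}$, and so does $e^{d_1/h}(\tilde\Theta-\Theta^0)$. Also $\|e^{d_i/h}\Theta^0\|\lesssim1$. By Eqs.~(\ref{top}) and (\ref{ricc}), the first term of $R_t$ has Hilbert--Schmidt norm $\lesssim e^{-s(t)/h}/(1+t^2)$.

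For the second term, Green's identity gives
\[
(\Lambda-\Lambda^0)f=h^{-1}\int_0^T\mathcal P\,(K-K_0)(\mathcal Pf+\Psi^1)\,d\tau .
\]
The part with $\mathcal Pf$ is controlled by $\int\|E_p^{1/2}\mathcal Pf\|^2d\tau\le h\|f\|^2$, and the part with $\Psi^1$ by Eq.~(\ref{agmon}) and $d_2\ge-\tau$. So $\|\Lambda-\Lambda^0\|\lesssim(1+t^2)^{-1}$. Commuting with spatial derivatives shows that this operator is bounded on every Sobolev space of positive order too. Now $Z$ commutes with $\mathcal P$, and $\|Z(K-K_0)\|_{\HS}\lesssim e^{-2T/h}/(1+t^2)$. The same bound follows for $Z(\Lambda-\Lambda^0)$ and, by transposition, for $(\Lambda-\Lambda^0)Z$. Since $s(t)\le2T$,
\begin{equation}\label{Rbound}
\|R_t\|_{\HS}\lesssim\frac{e^{-s(t)/h}}{1+t^2},\qquad
\beta:=\frac1h\int\|R_t\|_{\HS}\,dt\lesssim e^{-\inf s/h}.
\end{equation}

\paragraph{The moving sea.}
Let $\mathcal G_t$ be the closure of the graph $\psi_2=-(\Lambda^\sharp+\spi)\psi_1$. As $t\to\pm\infty$, its projector tends in norm to the free negative-energy projector. Put $\mathcal R_t\psi=(0,R_t\psi_1)$, and let $U$ and $U^\sharp$ be the propagators of $H_t$ and $H_t-\mathcal R_t$.

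The equation $ih\partial_t\psi_1=-\Lambda^\sharp\psi_1$ is well posed in both time directions, since $\Lambda^\sharp-E_p$ is bounded. By Eq.~(\ref{defect}), its solutions, lifted to $\mathcal G_t$, evolve under $U^\sharp$. Hence $U^\sharp(t,0)\mathcal G_0=\mathcal G_t$. It follows that
\begin{equation}\label{Omega}
\Omega_\pm=\lim_{t\to\pm\infty}U(0,t)U^\sharp(t,0)=1-\frac1{ih}\int_0^{\pm\infty}U(0,t)\mathcal R_tU^\sharp(t,0)\,dt
\end{equation}
map $\mathcal G_0$ onto the ranges of $P_{\rm out}$ and $P_{\rm in}$, respectively. As $U$ is unitary and $\|U^\sharp\|\le e^\beta$, we have $\|\Omega_\pm-1\|_{\HS}=O(\beta)$. Finally,
\[
(1-P_{\rm out})P_{\rm in}=(1-P_{\rm out})(1-\Omega_+\Omega_-^{-1})P_{\rm in},
\]
so $N=O(\beta^2)$. This proves Theorem~\ref{T1}.

\subsection{Lower Bound}

A lower bound requires that the time integral in Eq.~(\ref{Omega}) does not cancel. We write one of its matrix elements as a convergent Wiener integral and perform the time integral \emph{separately for each path}. All important paths will turn out to contribute with nearly the same phase.

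Let $s_*=s(0)$. By (ii), $s_*<2T$. Since $\bA$ is odd in $t$, we have $\bA(i\tau,\bx)=i\bQ_0(\tau,\bx)$. We write $\bQ$ for the continuation of $\bQ_0$ to complex $\tau$. Let $\Gamma_*$ run from $\bx_0$ to $\bx_1$ at unit speed. Its ends are free, so it meets the bottom at right angles. Integrating its equation of motion $\ddot\tau=-\partial_\tau\bQ\cdot\dot\bx$, and using $s(t)\le S_t(\Gamma_*)$ in (ii), we obtain
\begin{equation}\label{work}
\int_{\Gamma_*}\partial_\tau\bQ\cdot d\bx=2,\qquad
\gamma:=-\partial_t^2\Phi_t(\Gamma_*)\big|_{t=0}>0 .
\end{equation}
The first relation says that the field supplies the rest energy of the pair.

\paragraph{Wave packets.}
Near $(0,\bx_1)$, solve $(\nabla\varphi-\bQ)^2=1$ with $\varphi(0,\bx)=|\bx-\bx_1|^2$ and $\partial_\tau\varphi>0$. By the Cauchy--Kovalevskaya theorem, $\varphi$ is analytic, and it is real for real arguments. At $(0,\bx_1)$ the equation gives $\partial_\tau\varphi=1$ and $\partial_\tau^2\varphi=0$.

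We use the analytic WKB construction~\cite{Sj}. With $b=\nabla\varphi-\bQ$, the ansatz $e^{-\varphi/h}\sum h^ja_j$ solves the equation $L_0\Psi=0$ formally if
\[
(2b\cdot\nabla+\nabla\cdot b+V)a_j=\Delta a_{j-1}.
\]
At $\tau=0$, take $a_0$ constant and all other $a_j$ zero. Straightening $b$ and removing the zeroth-order term turns the left side into $\partial_\tau a_j$. Cauchy's estimate and one integration then give, by induction, $|a_j|\le C^{j+1}j!\,(r-|\tau|-|\bx-\bx_1|)^{-j}$ for some $r>0$. Truncation at $j\simeq c/h$ yields an amplitude $a=a_0+O(h)$, with residual $O(e^{-c/h})e^{-\varphi/h}$ in a fixed complex neighborhood.

Let $u(t+i\tau,\bx)=(ae^{-\varphi/h})(\tau-it,\bx)$, cut off in $\bx$ near $\bx_1$. For $\tau\ge0$ in a small neighborhood,
\[
\Re\varphi(\tau-it,\bx)\ge|\bx-\bx_1|^2+\tfrac12(1+\theta)\tau-C|t| .
\]
Thus $L_tu=O(e^{-c/h})$ for small $|t|$ and $\tau$. At $t=0$ we may also cut off in $\tau$, and then $e^{\theta\tau/h}L_0u=O(e^{-c/h})$ throughout the slab. By Eqs.~(\ref{dist}) and (\ref{agmon}), the solution $\tilde\Psi$ with bottom value $g$ obeys $\|e^{-\theta\tau/h}\tilde\Psi\|\lesssim\|g\|$. Green's identity therefore shows that
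\begin{equation}\label{negfreq}
\|(ih\partial_t+\Lambda^\sharp)u\|=O(e^{-c/h})\quad\text{at }t=\tau=0 .
\end{equation}
In the same way we construct $v=\tilde ae^{-\tilde\varphi/h}$ near $\bx_0$ for the transposed equation.

\paragraph{Reduction to one matrix element.}
Let $\psi\in\mathcal G_0$, and let $W$ be a linear functional that vanishes on $\mathcal G_0$. Then $\Omega_-\psi$ lies in the range of $P_{\rm in}$, while $W\Omega_+^{-1}$ annihilates the range of $P_{\rm out}$. Expanding $W\Omega_+^{-1}\Omega_-\psi$ with Eq.~(\ref{Omega}) gives
\begin{equation}\label{key}
\Big|\int W\,U(0,t)\mathcal R_tU(t,0)\psi\,dt\Big|\le Ch\,(N^{1/2}+\beta^2)\|W\|\|\psi\| .
\end{equation}
Consider the spinor $(u,(ih\partial_t-\spi)u)$ and the functional $\psi\mapsto(v,\psi_2+\spi\,\psi_1)-(ih\partial_tv,\psi_1)$. By Eq.~(\ref{negfreq}) and its transpose, they meet the requirements of Eq.~(\ref{key}) at $t=0$, up to $O(e^{-c/h})$. To the same accuracy they evolve under $U$ for $|t|\le\delta$, if $\delta$ is small. Hence
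\[
\Big|\int_{-\delta}^\delta(v,R_tu)\,dt\Big|\lesssim N^{1/2}+\beta^2+\beta e^{-c/h}+\int_{|t|>\delta}\|R_t\|\,dt .
\]

Apply this to every slab with height in $[T-\varepsilon,T]$. Lowering the top reduces $s(t)$ by at most $2\varepsilon$, because a vertical spike can be added to any arc. Moreover, $R_t-h\partial_T\Lambda$ has norm $\lesssim e^{-2(T-\varepsilon)/h}$. Integrating over the height, and using (ii) and Eq.~(\ref{Rbound}), we get
\begin{equation}\label{J}
J:=\int_{-\delta}^\delta\big(v,(\Lambda_{T-\varepsilon}-\Lambda_T)u\big)\,dt,\qquad
|J|\lesssim N^{1/2}+e^{-(s_*+c)/h}.
\end{equation}
Here $c$ may depend on $\delta$, but it is independent of $\varepsilon$ once $\varepsilon$ is small. We call errors of this size \emph{negligible}.

\paragraph{The path integral.}
Let $D=\Psi_T-\Psi_{T-\varepsilon}$ be the difference of the two solutions with bottom value $u(t)$. The integrand of $J$ is $h(v,\partial_\tau D(0))$. With $\chi=(1-\tau/\varepsilon)^2$, Green's identity turns it into
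\begin{equation}\label{bulk}
\int_0^\varepsilon(h\chi''v+2h\chi'\partial_\tau v,D)\,d\tau-\frac1h\int_0^\varepsilon\chi\,(L_t^{\mathsf T}v,D)\,d\tau .
\end{equation}
Since $h\partial_\tau v\simeq-v$ near $\bx_0$, the first factor is there close to $v$ times the positive function $h\chi''+2|\chi'|$.

Let $X(\lambda)$ be Brownian motion with generator $h\Delta/2$, started at $X(0)$, and let $\ell$ be its exit time from the slab. The Feynman--Kac--It\^o formula reads
\[
D(X(0))=\mathbb E'\big[e^{(G(t)-\ell/2)/h}\,\Sigma(t)\,u(t,\bx(\ell))\big],\qquad
G(t)=\int_0^\ell\bQ(\tau-it,\bx)\circ d\bx .
\]
The integral is of Stratonovich type, and $\Sigma$ is the ordered exponential of $-\frac12\int V\,d\lambda$. The prime restricts to paths that reach height $T-\varepsilon$ and then leave through the bottom.

To justify this formula, form $d_2$ with $\mu=\theta$ and smooth it. This gives a bounded function $\bar d$ with $|\bQ_t-\nabla\bar d|\le\theta'<1$. The exponential supermartingale of the It\^o integral of $p(\bQ_t-\nabla\bar d)$ yields, for real $t$,
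\begin{equation}\label{moment}
\mathbb E\exp\{[p\Re G(t)-(1-c)\ell/2]/h\}\le e^{C/h},\qquad1\le p\le1+c .
\end{equation}
The same holds at earlier stopping times. As $\|\Sigma\|\le e^{C\ell}$, this provides the required uniform integrability. It also shows that paths on which $\ell$ or $\Re G(t)$ exceeds a large constant are negligible.

The first term of Eq.~(\ref{bulk}) thus contributes to $J$
\begin{equation}\label{paths}
\int_{0<\tau(0)<\varepsilon}d^4X(0)\,(h\chi''+2|\chi'|)\ \mathbb E'\int_{-\delta}^\delta\alpha(t)\,e^{F(t)/h}\,dt ,
\end{equation}
\[
F(t)=G(t)-\ell/2-\tilde\varphi(\tau(0)-it,\bx(0))-\varphi(-it,\bx(\ell)).
\]
The factor $\alpha=O(e^{C\ell})$ collects $\Sigma$, the amplitudes and the cutoffs. Both $\alpha$ and $F$ are holomorphic near $t=0$, and \emph{$F$ is real on the imaginary axis for every path}. On $\Gamma_*$, Eq.~(\ref{work}) gives $F'(0)=-2i+2i=0$ and $F''(0)=-\gamma$. Since $\Sigma$ is invertible, the initial values of $a_0$ and $\tilde a_0$ can be chosen so that $\alpha(0)=1+O(h)$ on $\Gamma_*$.

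Call a path \emph{good} if its duration, its trajectory, and its function $G$ on a fixed complex disc are uniformly close to those of $\Gamma_*$. We fix the tolerance and a radius $r_1$ so that all good paths satisfy
\begin{equation}\label{good}
|F''+\gamma|\le\gamma/10,\qquad|\alpha-1|\le1/2\qquad\text{for }|t|\le r_1 .
\end{equation}
After that we choose $\delta<r_1/2$, then $\varepsilon$, and finally $h$.

We now quote Schilder's theorem in the rough path topology~\cite{rough}. On a bounded interval, $X$ obeys a large deviation principle with good rate function $\frac12\int|\dot X|^2$. In this topology, Stratonovich line integrals are continuous, uniformly for integrands bounded in $C^3$. Put
\[
I=\tfrac12\int_0^\ell|\dot X|^2d\lambda-\Re F(t).
\]
By Varadhan's lemma~\cite{DZ} and Eq.~(\ref{moment}), the total weight $|e^{F/h}|$ of a closed set of triples $(t,X,\ell)$ is at most $e^{-(\inf I-o(1))/h}$, up to negligible terms. Conversely, any neighborhood of a smooth path that stays inside the slab and then crosses the bottom transversally has weight at least $e^{-(I+o(1))/h}$.

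For $t=\varepsilon=0$,
\[
I=\tfrac12\int_0^\ell(|\dot X|^2+1)\,d\lambda-\Phi_0+|\bx(0)-\bx_0|^2+|\bx(\ell)-\bx_1|^2\ \ge\ S_0\ \ge\ s_* .
\]
By (i), $I=s_*$ only for $\Gamma_*$ at unit speed. The sublevel sets of $I$ are compact. For small $\delta$ and $\varepsilon$, this has three consequences.
\begin{itemize}
\item The paths that are not good have $\inf I>s_*+c$, and are negligible.
\item The second term of Eq.~(\ref{bulk}) is negligible, since $L_t^{\mathsf T}v$ supplies a factor $e^{-c/h}$ that is independent of $\delta$ and $\varepsilon$.
\item The total weight at $t=0$ is at most $e^{-(s_*-o_\varepsilon(1))/h}$, where $o_\varepsilon(1)$ vanishes with $\varepsilon$.
\end{itemize}

\paragraph{The time integral.}
Fix a good path. The real function $\hat F(y)=F(iy)$ has $\hat F''\ge0.9\gamma$. Let $y_0$ minimize it on $[-\delta/2,\delta/2]$. Deform $[-\delta,\delta]$ into the two segments $t=iy_0+\vartheta(\pm\delta-iy_0)$, $0\le\vartheta\le1$. On them, Eq.~(\ref{good}) gives
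\[
\Re F\le\hat F(y_0)-\vartheta y_0\hat F'(y_0)-\tfrac5{16}\gamma\delta^2\vartheta^2 .
\]
If $|y_0|=\delta/2$, then $-y_0\hat F'(y_0)\ge0$, and convexity bounds the right side by $F(0)-\gamma\delta^2/10$. By the third item above, all such paths together are negligible.

Otherwise $iy_0$ is a saddle point. Laplace's method gives, uniformly in the path,
\begin{equation}\label{pos}
\int_{-\delta}^\delta\alpha e^{F/h}dt=\sqrt{\frac{2\pi h}{\hat F''(y_0)}}\ e^{\hat F(y_0)/h}\,\big[\alpha(iy_0)+O(h^{1/2})\big].
\end{equation}
The bracket has real part at least $1/4$. These paths therefore cannot cancel, and any subset of them gives a lower bound.

Compress $\Gamma_*$ vertically into $\varepsilon/2\le\tau\le T-\varepsilon/2$, and prolong its end straight through the bottom. On a small neighborhood of this path, $F'(0)=o_\varepsilon(1)$, so that $y_0$ and $\hat F(y_0)-F(0)$ are $o_\varepsilon(1)$. The path itself has $I=s_*+o_\varepsilon(1)$. Hence
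\[
\liminf_{h\to0}h\ln\Re J\ge-s_*-o_\varepsilon(1).
\]
Insert this in Eq.~(\ref{J}) and let $\varepsilon\to0$. Together with Theorem~\ref{T1}, this proves Theorem~\ref{T2}.

\subsection{Dipole Pulses and Colliding Beams}

What remains is a classical problem. In this subsection the constants do not depend on $\nu$, and $o(1)$ refers to $\nu\to0$. The pulses (\ref{pulse}) are entire and odd in $t$, and analytic in $\bx$ where $\zeta=1$. On the support of $\zeta$ they decay rapidly in $t$, by integration by parts in $\bk'$. With $w=\sinh(\omega\tau)/\omega$,
\[
\bQ_t=\zeta\int\rho\,\mathbf e\,w\cos\omega t\,\cos\bk\cdot\bx .
\]

For a unit vector $\hat{\mathbf n}$, the Cauchy--Schwarz inequality gives
\[
|\hat{\mathbf n}\cdot\bQ_t|^2\le\Big(\int\rho\,w\,[1-(\hat{\mathbf n}\cdot\bk)^2/\omega^2]\Big)\,\langle w\cos^2\omega t\,\cos^2\bk\cdot\bx\rangle .
\]
The first factor is at most $q$. This follows from isotropy in case (a), and from evenness and the smallness of $k_z$ in case (b). Since $\rho$ is a smooth density, the second factor then yields
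\begin{equation}\label{Qbound}
|\bQ_t|\le q(\tau)(1-c\xi),\qquad\xi=\min\{\kappa^2(t^2+\bx_\perp^2)+\nu^2z^2,\,1\}.
\end{equation}
On bounded sets, $\partial_z\bQ_t=O(\nu)$. There, by evenness, $\bQ_\perp$ and $(\bx_\perp\cdot\nabla)\bQ_\perp$ are $O(\kappa\nu|\bx_\perp|)$.

\paragraph{The orbit.}
At $t=0$ the plane $\bx_\perp=0$ is invariant. Orbits in it have curvature
\[
E(\tau,z)=\partial_\tau Q_z=\langle\cosh\omega\tau\,\cos k_zz\rangle .
\]
Launch an orbit horizontally from $(T,0)$. Its momentum $\dot z-Q_z$ starts at $1-q(T)$ and changes by $O(\nu^2)$ on the way down. As $q'\ge1$, the implicit function theorem gives a height $T=T_0+O(\nu^2)$ for which the orbit meets the bottom at a right angle. This defines $T$ and, by reflection in $z$, the arc $\Gamma_*$, oriented towards increasing $z$. Put $s_*=S_0(\Gamma_*)$.

If $E$ is replaced by $q'$, the orbit is $|z|=z_0(\tau)$ and its action is $s_0=2\int_0^{T_0}\sqrt{1-q^2}\,d\tau$. Interpolate linearly between $q'$ and $E$. The orbit is stationary and moves by $O(\nu^2)$, so
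\begin{equation}\label{sstar}
s_*=s_0+\int_0^{T_0}d\tau\int_{-z_0}^{z_0}dz\,(q'-E)+O(\nu^4).
\end{equation}
Expanding the cosine shows that $2s_*$ is the right side of Eq.~(\ref{expo}). In case (a), $\langle k_z^2\rangle=\eta^2/5$, and the two terms are $\pi(1-\eta^2/8)$ and $\pi\eta^2/40$, up to $O(\eta^4)$.

\paragraph{The slab is subcritical.}
Let $g(z)=M\nu^2g_0(z)$, where $g_0$ is bounded, $0\le g_0'\le1$, and $g_0'=1$ on $[-M,M]$. The field $b=\bQ_t-\nabla(\tau g)$ has the same integral as $\bQ_t$ along every arc, and
\[
|b|^2=|\bQ_t|^2-2\tau g'Q_z+O(\nu^4).
\]
If $\tau\le T/2$, or if $\xi$ exceeds a small constant, then $|\bQ_t|\le1-c$. In the remaining region, $\tau Q_z\ge c$ and $|\bQ_t|^2\le1+C\nu^2-c\xi$. There, the term $2\tau g'Q_z$ is at least $cM\nu^2$ for $|z|\le M$. For $|z|>M$ it is nonnegative and $\xi\ge M^2\nu^2$. Fixing $M$ large, we obtain $|b|\le1-2\nu^2$ everywhere for small $\nu$.

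\paragraph{Localization.}
Let $b_\bx$ be the spatial part of $b$. Then
\[
S_t(\Gamma)\ge\nu^2|\Gamma|+\int_\Gamma\Big(\sqrt{(1-\nu^2)^2-|b_\bx|^2}-|g|\Big)|d\tau| .
\]
The integrand is nonnegative, and $|b_\bx|\le q(1-c\xi)+C\nu^2$. An arc that touches the top crosses each height at least twice. Therefore
\[
S_t(\Gamma)\ge s_0-C\nu^2+\nu^2|\Gamma|+c\min_\Gamma\xi .
\]
So every such arc with $S_t<s_*+\nu^2$ has bounded length, lies in a bounded set, and has $\kappa|t|=O(\nu)$. At some point of it, also $\kappa|\bx_\perp|=O(\nu)$. In particular, $s(t)$ is attained whenever it is below $s_*+\nu^2$.

Let $\Gamma$ be a minimizer for such a $t$, parametrized by arclength $\lambda$. Comparison with its projection onto the $(\tau,z)$ plane gives $S_t\ge s_0+\frac12\int|\dot\bx_\perp|^2-O(\nu)$. Hence $\kappa|\bx_\perp|=o(1)$ along the whole arc. Horizontal variations are unconstrained. They show that $\dot z-Q_z$ vanishes at the ends and has derivative $-\partial_z\bQ_t\cdot\dot\bx=O(\nu)$. Thus
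\begin{equation}\label{zdot}
\dot z=q(\tau)+o(1).
\end{equation}
It follows that
\[
\Phi_0(\Gamma)-\Phi_t(\Gamma)=\int\rho\,(1-\cos\omega t)\Big[e_z\int_\Gamma wq\,d\lambda+o(1)\Big]\ge c\kappa^2t^2 .
\]
So $s(t)\ge s(0)+c\kappa^2t^2$ for these $t$. For all other $t$ we have $s(t)\ge s_*+\nu^2\ge s(0)+\nu^2$. This is (ii).

\paragraph{Uniqueness.}
Now let $\Gamma$ be a minimizer at $t=0$. It is stationary under rescaling of $\bx_\perp$. The quantity $-(\bx_\perp\cdot\nabla)Q_z$ lies between two positive multiples of $\tau\kappa^2\bx_\perp^2$. With Eq.~(\ref{zdot}), we find
\begin{align*}
0&=\int\Big[|\dot\bx_\perp|^2-\dot z\,(\bx_\perp\cdot\nabla)Q_z-\big(\bQ_\perp+(\bx_\perp\cdot\nabla)\bQ_\perp\big)\cdot\dot\bx_\perp\Big]d\lambda\\
&\ge\int\Big[\tfrac12|\dot\bx_\perp|^2+(c\tau^2-o(1))\,\kappa^2\bx_\perp^2\Big]d\lambda .
\end{align*}
The arc has bounded length, and a length of at least $T$ lies above height $T/2$. Hence $\sup\bx_\perp^2\le C\int(|\dot\bx_\perp|^2+\tau^2\bx_\perp^2)\,d\lambda$. The two inequalities force $\bx_\perp=0$.

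The arc meets the bottom only at its ends, since otherwise removing a sub-arc would lower $S_0$, by subcriticality. Below height $T/2$ it is smooth, and $\dot\tau\ne0$ by Eq.~(\ref{zdot}). This part thus consists of just the two end pieces, on which $z$ can decrease by $o(1)$ only. Between them, $z$ increases strictly, by at least a fixed amount. So $\Gamma$ is simple. Together with the bottom it bounds a region $\mathcal D$, and $\Phi_0=\int_{\mathcal D}E$.

Let $\mathcal D_*=\{|z|<z_*(\tau)\}$ be the region bounded by $\Gamma_*$, and let $q_*(\tau)$ be the value of $\dot z$ on $\Gamma_*$ at height $\tau$. Then $q_*(0)=0$ and $q_*'=E(\tau,z_*)$. On bounded sets $E$ decreases strictly with $|z|$, so $E-q_*'$ is positive inside $\mathcal D_*$ and negative outside. Therefore
\begin{align*}
S_0(\Gamma)&=\int_\Gamma(d\lambda-q_*\,dz)-\int_{\mathcal D}(E-q_*')\\
&\ge2\int_0^T\sqrt{1-q_*^2}\,d\tau-\int_{\mathcal D_*}(E-q_*')=s_* ,
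\end{align*}
with equality only for $\mathcal D=\mathcal D_*$. This is (i), and Theorem~\ref{T3} is proved.

\paragraph{Laser parameters.}
For a narrow-band dipole pulse, $\eta$ depends only on the peak power $P$~\cite{Bassett,Gon}. In SI units,
\[
\eta^2=\frac{P_*}{P},\qquad P_*=\frac{3\pi m_e^2c^4}{4e^2\mu_0c}\simeq1.6\ {\rm GW}.
\]
Our limit is therefore that of soft photons at fixed power, and the exponent reads
\begin{equation}
-\ln N\simeq32\,\Big(\frac{8.3\ {\rm keV}}{\hbar\omega}\Big)\Big(\frac{60\ {\rm GW}}{P}\Big)^{1/2}\Big(1-\frac{P_*}{10P}+\dots\Big).
\end{equation}
The field $0.1\,\mathcal E_c$, associated with 5~TW in Ref.~\cite{R1}, corresponds here to about 60~GW. That gain is the known benefit of dipole focusing. The numbers are illustrative, since neither $\nu_0$ nor the rate of convergence in $h$ has been computed.

\section{Conclusions}

We have replaced the uniform-field picture of vacuum boiling at an X-ray FEL by two-sided bounds for pulses localized in space and time, with spin and magnetic field included. The yield of any time-analytic pulse is bounded by a minimization over real curves. Under the criterion of Theorem~\ref{T2} the bound is exact, and the worldline instanton gives the true exponent. The criterion holds for e-dipole pulses with small fixed $\eta$, and for sufficiently wide colliding beams with any $\eta$. For these pulses the uniform-field model overestimates the yield by a factor that grows exponentially with $\mathcal E_c/\mathcal E$.

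Several questions remain open. We have not determined the prefactor, and we have not verified the criterion for dipole pulses with $\eta$ of order one. The laser has been treated as a prescribed field, so back-reaction and radiative corrections are not included. For pulses without time symmetry, whose instantons are complex, only the upper bound is established.

\end{document}
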